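# Poisson Poincaré lemma and gauge potentials of $R$-flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Poisson-generalized geometry an $R$-flux is built from local bivector potentials, whose existence is assumed. We determine when the Poincaré lemma behind this assumption holds. An even-dimensional smooth Poisson manifold satisfies the lemma in all degrees $\ge2$, or equivalently has arbitrarily fine good coverings for these degrees, if and only if it is $b$-symplectic. No assumption is made on the singularities of the Poisson structure. In corank at most three, of either parity, we obtain a classification from degrees 2 and 3 alone. For an individual $R$-flux on any Poisson manifold, we give necessary and sufficient conditions for the existence of potentials and of a $U(1)$-gerbe.

## 1 Introduction

A string background carries a closed 3-form $H$. By the Poincaré lemma, $H$ has local 2-form potentials which differ by exact forms on the overlaps of a good covering. These data glue the generalized tangent bundle, and they define a gerbe when $H$ is quantized.

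Asakawa, Muraki, Sasa and Watamura [1] gave a parallel description of the non-geometric $R$-flux. On a Poisson manifold $(M,\theta)$ they glued a Courant algebroid from a 3-vector $R$, local bivectors $\beta_i$ and local vector fields $\alpha_{ij}$ with

$$R|_{U_i}=d_\theta\beta_i,\qquad \beta_j-\beta_i=d_\theta\alpha_{ij}.\tag{1.1}$$

They assumed these data, and asked whether there is a Poisson Poincaré lemma and what a good covering should be. Their framework has since been applied to T-duality, gravity and membranes [2, 3, 4].

The lemma is known to fail in general [5]. Its failure has been computed for particular singularities, including planar ones [6], linear ones [7, 8] and normal crossings [9]. Pym and Schedler [10] studied the finiteness of local cohomology in the holomorphic setting. On the positive side, the results of Guillemin, Miranda and Pires [11] and of Mărcuţ and Osorno Torres [12] imply the lemma in degrees $\ge2$ on $b$-symplectic manifolds.

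Our main result is the converse: **in every even dimension, $b$-symplectic manifolds are the only Poisson manifolds with this property.** To our knowledge this is new. The difficulty is that an arbitrary smooth Poisson singularity has no normal form in which to compute. We instead study the unstable manifolds of Hamiltonian vector fields, until enough structure appears to write down a non-exact cocycle.

Degree one has to be left out, since including it forces $\theta$ to be symplectic. Degrees two and three are those used in (1.1). The higher degrees enter for the polyvector spinors of [1], whose differential $d_\theta+R\wedge$ is locally conjugate to $d_\theta$ when (1.1) holds.

Section 2 sets up local Poisson cohomology and treats low corank. Section 3 proves the main result, and section 4 turns to individual $R$-fluxes. Section 5 says what remains open. Two auxiliary proofs are placed in the appendices.

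## 2 Local Poisson cohomology

We first recall some standard facts [5, 13], and then settle the cases that a direct calculation can reach.

### 2.1 Isotropy algebra and modular vector field

Write $X_f=\theta(df)=\{f,\cdot\}$ and $d_\theta=[\theta,\cdot]_S$. For a function $f$ and a vector field $V$,

$$d_\theta f=-X_f,\qquad d_\theta V=-\mathcal L_V\theta,\qquad d_\theta i_{df}+i_{df}d_\theta=\mathcal L_{X_f}.\tag{2.1}$$

The anchor induces a chain map $\rho^*$ from forms to polyvectors, which is invertible where $\theta$ is. Let $\mathcal H^k_p$ be the $d_\theta$-cohomology of germs at $p$. These groups are the stalks of a sheaf $\mathcal H^k$, and the Poincaré lemma in degree $k$ is the statement $\mathcal H^k=0$.

The isotropy algebra $\mathfrak g_p=\ker\theta_p$ has bracket $[df,dg]=d\{f,g\}_p$. Its dimension is the corank at $p$. By Weinstein's splitting theorem, $M$ is near $p$ the product of a symplectic ball and a transversal $N$ whose Poisson structure vanishes at $p$. At every point of $N$, the manifolds $M$ and $N$ have the same isotropy algebra. They also have the same $\mathcal H^k$, by the ordinary Poincaré lemma with parameters. In particular $\mathcal H^k_p=0$ for $k>\dim\mathfrak g_p$.

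At a zero $p$ of $\theta$, evaluation is a chain map onto the Chevalley–Eilenberg complex of $\mathfrak g_p$. For example,

$$(d_\theta V)(a,b)=-V([a,b]),\qquad a,b\in\mathfrak g_p.\tag{2.2}$$

A local volume form $v$ defines the modular vector field $\mu(f)=\operatorname{div}_vX_f$. It preserves $\theta$ and $v$, and a change of $v$ adds an arbitrary Hamiltonian vector field to it. At a zero its value is the character $a\mapsto\operatorname{tr}\operatorname{ad}_a$, so it vanishes there exactly when $\mathfrak g_p$ is unimodular.

In dimension $2m$, the Pfaffian $P=\langle\theta^m/m!,v\rangle$ satisfies

$$X_fP=\mu(f)P.\tag{2.3}$$

The structure is *$b$-symplectic* if $dP\neq0$ wherever $P=0$. This includes the symplectic case. By splitting, it is equivalent to require every isotropy algebra to be $0$ or the non-abelian two-dimensional algebra $\mathfrak{aff}(1)$.

Near a zero where $\mu\ne0$ we can take coordinates $(t,x)$ with $\mu=\partial_t$ (compare [14]). Then

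$$\theta=\partial_t\wedge X+\pi,\qquad v=dt\wedge v_0,\tag{2.4}$$

where $X=X_t$, $\pi$ and $v_0$ are tensors on the $x$-space. The equations $\mu(t)=1$, $\mu(x_i)=0$ and $\mathcal L_X\theta=0$ give

$$\mathcal L_Xv_0=v_0,\qquad d\,i_\pi v_0=0,\qquad \mathcal L_X\pi=0.\tag{2.5}$$

### 2.2 Degree one and top degree

*The sheaf $\mathcal H^1$ vanishes only if $\theta$ is symplectic.* Indeed, on the dense set where the rank is locally constant, the transverse structure is zero. So $\mathcal H^1=0$ forces corank zero there. It also lets us choose $v$ locally with $\mu=0$. Then (2.3) makes $P$ a non-zero constant.

At a point of corank $c>0$ we have

$$\mathcal H^c_p=0\iff\mathfrak g_p\text{ is not unimodular}.\tag{2.6}$$

This is a smooth counterpart of an observation in [10]. To prove it, pass to the transversal. Evaluation maps $\mathcal H^c_p$ onto $H^c(\mathfrak g_p)$, which is non-zero in the unimodular case. Otherwise $\mu(p)\neq0$. By (2.1), $d_\theta i_{df}v^{-1}=-\mu(f)v^{-1}$, and $\mu(f)$ can be any germ.

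### 2.3 Corank at most three

*At a point of corank three, $\mathcal H^2_p$ and $\mathcal H^3_p$ cannot both vanish.*

Suppose that $\mathcal H^3_p=0$. By (2.6) we can use (2.4) on the transversal. The function $i_\pi v_0$ is constant and vanishes at the origin, so $\theta=\partial_t\wedge X$. Hence $\partial_t\wedge Y$ is closed for every vector field $Y$ on the $x$-plane. If it is exact, the terms containing $\partial_t$ give, at $t=0$,

$$Y=[V,X]+gX$$

for a planar vector field $V$ and a function $g$.

Put $A=DX(0)$, so that $Y(0)=AV(0)$. If $A$ is singular, choose $Y(0)\notin\operatorname{im}A$. If $A$ is invertible, choose $Y$ linear. Then $V(0)=0$, so $Y$ must lie in $[\mathfrak{gl}_2,A]+\mathbb RA$, a space of dimension at most three. In both cases some $Y$ gives a non-exact bivector.

Together with (2.6), this proves our first classification. *On a connected Poisson manifold of corank at most three, $\mathcal H^2=\mathcal H^3=0$ if and only if $\theta$ is $b$-symplectic or has constant corank one.*

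## 3 Poisson Poincaré lemma

Call an open covering *$\theta$-good* if $H^k_\theta(U)=0$ for all $k\ge2$ and all finite intersections $U$ of its members.

**Theorem.** *For a smooth Poisson manifold $(M,\theta)$ of even dimension, the following are equivalent.*

1. *$\theta$ is $b$-symplectic.*
2. *Every open covering has a $\theta$-good refinement.*
3. *Every locally defined $d_\theta$-closed polyvector of degree at least two is locally exact.*

Subsection 3.1 proves $1\Rightarrow2\Rightarrow3$. The other subsections prove $3\Rightarrow1$.

### 3.1 Good coverings

Let $\theta$ be $b$-symplectic, with degeneracy hypersurface $D$. By [12, Proposition 1] and the Mazzeo–Melrose decomposition, every open set $U$ satisfies

$$H^k_\theta(U)\cong H^k_{\rm dR}(U)\oplus H^{k-1}_{\rm dR}(U\cap D),\tag{3.1}$$

where the first summand is the image of $\rho^*$.

Choose a metric for which $D$ is totally geodesic, and refine the given covering by small convex balls. Each finite intersection is convex, and so is its intersection with $D$. By (3.1) the refinement is $\theta$-good.

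For $2\Rightarrow3$, let a cocycle be defined on $U\ni p$. Take a $\theta$-good refinement of $\{U,M\setminus\{p\}\}$. A member containing $p$ lies in $U$, and the cocycle is exact on it.

### 3.2 Reduction to a zero

Assume statement 3. By (2.6), no non-zero isotropy algebra is unimodular. In particular those of dimension two are $\mathfrak{aff}(1)$.

Suppose that a corank $\geq4$ occurs, and let $n=2m$ be the least one. Passing to a transversal, we obtain a Poisson structure near $0\in\mathbb R^n$ which satisfies statement 3, with $\theta(0)=0$, $\mu(0)\ne0$ and

$$\theta(p)\ne0\ \Longrightarrow\ \mathfrak g_p=0\ \text{ or }\ \mathfrak g_p\cong\mathfrak{aff}(1).\tag{3.2}$$

Write $\mathfrak g$ for the isotropy algebra at the origin. We derive a contradiction with three tools.

**Liouville vector fields.** Since $\mathcal H^2_0=0$, there is a vector field $Z$ with $\mathcal L_Z\theta=-\theta$. We call such a field Liouville. Taking the divergence of $[Z,X_f]=X_{Zf}-X_f$ gives

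$$[\mu,Z]=\mu+X_{\operatorname{div}Z}.\tag{3.3}$$

The points of corank two form a hypersurface $D$. Near such a point, $\theta$ is the product of $x\,\partial_s\wedge\partial_x$ with a symplectic structure. Thus $D$ carries a unique 1-form $\eta$ which annihilates the symplectic leaves and has $\eta(\mu)=1$. Locally $\eta=ds$, so $\eta$ is closed.

The flow of $Z$ preserves $D$ and its foliation, and (3.3) gives $\mathcal L_Z\eta=\eta$. Hence the function $\ell=\eta(Z)$ on $D$ satisfies

$$d\ell=\eta,\qquad \mu\ell=1,\qquad Z\ell=\ell.\tag{3.4}$$

**Repellers.** Call $0$ a repeller of $X$ if it is asymptotically stable for $-X$. Let $U$ be a small sublevel set of a Lyapunov function. Every orbit in $U\setminus\{0\}$ crosses one fixed compact level set. Therefore a continuous $X$-invariant function on a non-empty, closed, invariant subset of $U\setminus\{0\}$ attains its maximum.

**Weights.** Let $h$ be a function, and denote Taylor series at $0$ by a hat. The real Jordan decomposition of $\hat X_h$ has a hyperbolic part $E$. In suitable formal coordinates, which we call adapted,

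$$E=\sum_iw_ix_i\partial_i.$$

The weights $w_i$ are the real parts of the eigenvalues of $\operatorname{ad}_{dh}$ on $\mathfrak g$. The Jordan decomposition is respected by the action on jets of tensors. So $\mathcal L_{X_h}T=\kappa T$ with $\kappa$ real implies $\mathcal L_E\hat T=\kappa\hat T$. In particular $\hat\theta^{ij}$ has weight $w_i+w_j$.

Let $W$ be the subspace on which all coordinates of weight $\le0$ vanish. Modulo any power of the ideal of $W$, a series of fixed weight is a polynomial. Hence $\hat\theta$ has a 1-jet, and an isotropy algebra $\hat{\mathfrak g}_p$, at every $p\in W$.

Appendix A shows that for $p\ne0$ this 1-jet is equivalent to the 1-jet of $\theta$ at a point near the origin where $\theta\ne0$. By (3.2),

$$\hat{\mathfrak g}_p=0\ \text{ or }\ \hat{\mathfrak g}_p\cong\mathfrak{aff}(1)\qquad\text{for all }p\in W\setminus\{0\}.\tag{3.5}$$

### 3.3 The isotropy algebra for $n\ge6$

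**Step 1. No element of $\mathfrak g$ has weights of both signs.**

Suppose that $dh$ does. Let $x_1$ have the largest weight, and take $p\neq0$ on the $x_1$-axis. If $\hat\theta^{ij}(p)\ne0$, then $\hat\theta^{ij}$ contains a positive power of $x_1$, so $w_i+w_j\ge w_1$. Hence every $dx_i$ of negative weight belongs to $\hat{\mathfrak g}_p$.

Similarly, $\partial_k\hat\theta^{ij}(p)\ne0$ requires $w_k\le w_i+w_j$. These covectors therefore span a nilpotent subalgebra of $\hat{\mathfrak g}_p$. By (3.5) there is only one negative weight, counted with multiplicity.

The same argument for $-h$ shows that $w_1$ is the only positive weight. Then $\hat\theta^{ij}(p)=0$ for $i,j\ne1$. So the corank at $p$ is at least $n-2\geq4$, contrary to (3.5).

**Step 2. The algebra $\mathfrak g$ is solvable.**

The weights of an element of $\ker\mu(0)$ have sum zero. By step 1 they all vanish, so the element has imaginary spectrum. A Levi factor of $\mathfrak g$ lies in $\ker\mu(0)$ and is therefore compact. Appendix B shows that a non-zero compact semisimple subalgebra contradicts statement 3.

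Now fix $h$ with $\mu(h)=1$ at the origin. Its weights are non-negative. Write $y_a$ for the adapted coordinates of weight zero and $x_i$ for the others. Their differentials span a subalgebra $\mathfrak g^0$ and an ideal $\mathfrak g^+\subset[\mathfrak g,\mathfrak g]$, respectively.

**Step 3. We have $\dim\mathfrak g^0\le2$.**

The brackets $\{y_a,y_b\}$ depend only on $y$. Thus $\mathfrak g^0$ acts on $W=\{y=0\}$ by the weight-preserving polynomial vector fields $\{y_a,\cdot\}|_{y=0}$. The stabilizer of $p\in W$ is a subalgebra of $\hat{\mathfrak g}_p$.

Put $\mathfrak k=\mathfrak g^0\cap\ker\mu(0)$, which has codimension one in $\mathfrak g^0$. Its elements have imaginary spectrum, so it contains no copy of $\mathfrak{aff}(1)$. By (3.5), its stabilizers on $W\setminus\{0\}$ have dimension at most one.

The subspace of highest weight in $W$ is invariant, and the action on it is linear. By Lie's theorem, $\mathfrak k$ has a complex eigenvector there. The corresponding character is imaginary, so its kernel has codimension at most one. That kernel fixes a non-zero real vector. Hence $\dim\mathfrak k\le2$.

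Suppose that $\dim\mathfrak k=2$. Then $\mathfrak k$ is abelian, and $\dim W=n-3$ is odd. The weight spaces of $\mathbb R[x]$ are finite-dimensional, so the vector fields of $\mathfrak k$ have commuting semisimple and nilpotent parts. Choose homogeneous coordinates in which the semisimple parts are linear. Their common kernel $W'$ is graded and invariant. It has even codimension because the eigenvalues are imaginary, and so $W'\ne0$.

On the subspace of highest weight in $W'$, the algebra $\mathfrak k$ acts by commuting nilpotent linear maps. They have a common non-zero null vector, whose stabilizer has dimension two. This is impossible, so $\dim\mathfrak k\le1$.

**Step 4. No Liouville vector field vanishes at the origin.**

Suppose that one does. Take the weight-zero component of its Taylor series, and then the hyperbolic part of that component. The result $Z'$ is formally Liouville and commutes with $E$. We may choose the adapted coordinates so that $Z'$ is diagonal, with $Z'x_i=z_ix_i$.

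After subtracting $\max_i(z_i/w_i)\,E$ and renumbering, we have $z_i\le0$ for all $i$, and $z_1=0$. Take $p\ne0$ on the $x_1$-axis. The bracket $\{x_i,x_j\}$ has $Z'$-weight $z_i+z_j-1<0$, so it vanishes at $p$.

Thus the $dx_i$, of which there are at least four, pair at $p$ only with the $dy_a$, of which there are at most two. By (3.5), $\hat{\mathfrak g}_p\cong\mathfrak{aff}(1)$, and it lies in the span of the $dx_i$.

Since $Z'(p)=0$, the operator $\mathcal L_{Z'}-1$ is a derivation of $\hat{\mathfrak g}_p$. Its eigenvalues are among the $z_i-1$, so it is invertible. But every derivation of $\mathfrak{aff}(1)$ is inner, and hence singular.

### 3.4 A non-exact polyvector for $n\ge6$

Adding a constant multiple of $\mu$ to $Z$ gives another Liouville field. By step 4, $Z(0)$ and $\mu(0)$ are therefore independent. This yields an exact smooth normal form, as follows.

Since $Z(0)\ne0$, we can choose $v$ with $\mathcal L_Zv=mv$. Then $ZP=0$, and $[\mu,Z]=\mu$ by (3.3). The flows of $Z$ and $\mu$, started on a transversal, give smooth coordinates $(t,\tau,x)$ around $(0,1,0)$ with

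$$\mu=\partial_t,\qquad Z=t\partial_t+\tau\partial_\tau,\qquad x\in\mathbb R^{n-2}.$$

The equations $\mathcal L_\mu\theta=0$ and $\mathcal L_Z\theta=-\theta$ imply

$$\theta=\partial_t\wedge X+\partial_\tau\wedge Y+\tau^{-1}\Lambda+\tau g\,\partial_t\wedge\partial_\tau,\tag{3.6}$$

where $X,Y,\Lambda,g$ are tensors on the $x$-space which vanish at $x=0$.

By (2.2), both $Z(0)$ and $\mu(0)$ annihilate $[\mathfrak g,\mathfrak g]$. Step 3 then shows that the $dx_i$ span $\mathfrak g^+$. Since $\mathfrak g$ is solvable, the weights on $\mathfrak g^+$ are linear functions on $\mathfrak g$. They vanish on $\ker\mu(0)$ and are positive at $dh$. Consequently,

$$\text{all eigenvalues of }D(X+cY)(0)\text{ have positive real part, for every }c\in\mathbb R.\tag{3.7}$$

Let $\psi_s$ be the flow of $X$. Near $x=0$, the map $\psi_{-s}$ and all its derivatives decay exponentially. So $f=-\int_0^\infty g\circ\psi_{-s}\,ds$ is smooth, and $Xf=-g$. Replacing $\tau$ by $\tau e^f$ keeps the forms of $\mu$ and $Z$, and makes $g=0$.

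Now $X=X_t$ and $Y=X_\tau$ commute. The Pfaffian depends only on $x$, and (2.3) reads

$$XP=P,\qquad YP=0,\qquad\Lambda(dP)=0.\tag{3.8}$$

*We claim that $P\ne0$ for small $x\ne0$.* At these points $X\neq0$, so by (3.2) any zeros of $P$ belong to $D$. Equation (3.4) gives $\ell=t+\tau F(x)$ there. Also $XF=0$, because $X$ is Hamiltonian.

If such zeros exist, then $F$ attains a maximum at some $x_0\neq0$, since $0$ is a repeller of $X$. At that point $d\ell$ is the restriction of $dt+F(x_0)d\tau$. This covector therefore annihilates the image of $\theta$, which means that $X+F(x_0)Y$ vanishes at $x_0$. As this field commutes with $X$, it vanishes along the whole backward orbit of $x_0$. Its zeros then accumulate at $0$, contrary to (3.7). This proves the claim.

For small $\epsilon>0$, the level set $\{|P|=\epsilon\}$ is now a compact hypersurface $\Sigma$ of the $x$-space, arbitrarily close to $0$. Place it at $t=0$, $\tau=1$, and write $n=2k+4$. By (3.8), $Y$ and $\operatorname{im}\Lambda$ are tangent to the level sets of $P$, which have dimension $2k+1$. So $\Lambda^{k+1}=0$. Non-degeneracy of $\theta$ gives the block decomposition

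$$T\mathbb R^n|_\Sigma=\langle\partial_t,X\rangle\oplus\langle\partial_\tau,Y\rangle\oplus\operatorname{im}\Lambda,\qquad T\Sigma=\langle Y\rangle\oplus\operatorname{im}\Lambda.$$

Since $d_\theta\partial_\tau=\tau^{-2}\Lambda$, the smooth polyvector

$$\Psi=\partial_\tau\wedge(\tau^{-2}\Lambda)^k\tag{3.9}$$

is closed. By the block decomposition, $(\rho^*)^{-1}\Psi$ restricts to a volume form on $\Sigma$. By Stokes' theorem, $\Psi$ is not exact on any neighbourhood of the base point. Its degree is $n-3\ge3$, so this contradicts statement 3.

### 3.5 The case $n=4$

Use (2.4), with $x\in\mathbb R^3$. By (2.5), $i_\pi v_0=df$ for a function with $f(0)=0$ and $Xf=f$. The Pfaffian equals $Xf$. Thus

$$i_\pi v_0=dP,\qquad XP=P,\qquad\operatorname{div}X=1.$$

A critical point of $P$ has $P=0$. By (3.2), it is a zero of $\theta$ and hence of $X$.

**Step 1. The origin is not a repeller of $X$.**

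Suppose that it is. On $D$ we have $\ell=t+F(x)$ with $XF=0$. At a maximum of $F$, the covector $dt$ would annihilate the image of $\theta$. Then $X$ would vanish at a point $x\neq0$. Hence $P\ne0$ for small $x\ne0$.

A small level surface $\{|P|=\epsilon,\ t=0\}$ is then compact, and its tangent plane is $\operatorname{im}\pi$. So $\omega=\theta^{-1}$ restricts to an area form on it. But $\omega=d\,i_Z\omega$, which contradicts Stokes' theorem.

**Step 2. We may assume that $X$ has weights $(\frac12,\frac12,0)$ on $\mathbb R^3$.**

Let the weights be $w_1\ge w_2\ge w_3$. Their sum is 1. In adapted coordinates, $\hat P$ has weight 1. The density of $v_0$ has weight 0, so it is a non-zero constant on $W$. By (3.5), $\hat P$ has a non-zero 1-jet on $W\setminus\{0\}$. Since $\hat P$ is weighted homogeneous of non-zero weight,

$$d\hat P\ne0\ \text{ on }W\setminus\{0\},\qquad\text{for both }h=t\text{ and }h=-t.\tag{3.10}$$

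Let $Q$ be the quadratic part of $P$. The linear vector field $DX(0)-\frac12$ preserves $Q$. So $Q$ cannot have rank three, as $DX(0)$ would then have trace $\frac32$.

Suppose that $Q$ has rank two. On $\mathbb R^3/\ker Q$, the map $DX(0)$ is $\frac12$ plus an element of the one-dimensional algebra $\mathfrak{so}(Q)$. Its eigenvalue on $\ker Q$ is therefore $0$. Take a linear function $y$ which is non-zero on $\ker Q$. The linear part of $\pi(dy)$ generates $\mathfrak{so}(Q)$. Replacing $t$ by $t+cy$ adds $c\,\pi(dy)$ to $X$, and a suitable $c$ gives the desired weights.

Suppose instead that $Q$ has rank at most one. If $w_i\neq0$, then (3.10) on the $x_i$-axis shows that $\hat P$ contains a monomial $x_i^lx_j$ with $l\geq1$ and $lw_i+w_j=1$. If moreover $w_i\ne\frac12$, then $l\ge2$, because a term $x_ix_j$ without $x_i^2$ would give $Q$ rank at least two.

If $w_3<0$, the case $i=3$ gives $w_1+w_3>1$, while the case $i=1$ gives $w_1+w_3\le1$. Step 1 excludes $w_3>0$. So $w_3=0$, and the case $i=1$ forces $w_1=w_2=\frac12$.

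**Step 3. The zeros of $\theta$ contain an arc of the $x$-space issuing from the origin.**

Along an orbit that stays sufficiently close to $0$, the flow of $X$ satisfies $\|d\psi_s\|\le Ce^{3s/4}$ for $s\geq0$. Since $dP=e^{-s}\psi_s^*dP$, a point whose forward orbit stays that close is critical for $P$. It is therefore a zero of $\theta$.

Now consider a centre manifold of $X$, which is a curve. If it had no other zero of $X$ near the origin, then $X$ would have to point outward along both branches. By the reduction principle for stability [15], the origin would be a repeller, contrary to step 1. So the curve has another zero arbitrarily close to $0$. The arc joining it to $0$ is invariant, and hence consists of zeros of $\theta$.

**Step 4. The group $\mathcal H^2$ is non-zero at a point of this arc.**

Call the adapted coordinates $(x_1,x_2,y)$ and realize them smoothly. Then $\hat P=Q_y(x_1,x_2)$ is a quadratic form whose coefficients are series in $y$. By (3.10), $\partial_yQ_y|_{y=0}$ is non-zero on every non-zero vector of $\ker Q_0$. Hence $\det Q_y$ is a non-zero series, of order $2-\operatorname{rank}Q_0$.

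The functions $Xx_i$ are flat along the $y$-axis at $0$, and their $x$-derivative is invertible. So the zeros of $X$ satisfy $x=O(|y|^\infty)$. It follows that the $x$-Hessian of $P$ is non-degenerate at interior points of the arc close to $0$.

Move the origin to such a point. Both $P$ and $dP$ vanish along the arc. The Morse lemma with a parameter therefore gives coordinates in which the arc is the $y$-axis and

$$P=\pm(x_1^2+\sigma x_2^2),\qquad\sigma=\pm1.$$

Put $J=x_1\partial_2-\sigma x_2\partial_1$. By (2.3) and Hadamard's lemma, the $x$-components of any $X_f$ are

$$\tfrac12\mu(f)(x_1\partial_1+x_2\partial_2)+\nu(f)J,$$

where $\nu$ is a smooth vector field. Where $P\ne0$, we have $\nu=\rho^*\gamma$ for the closed form

$$\gamma=\frac{x_1dx_2-x_2dx_1}{x_1^2+\sigma x_2^2}.$$

By continuity $\nu$ is $d_\theta$-closed, and so is $\mu\wedge\nu$.

The equation $i_\pi v_0=dP$ shows that $\nu(y)\ne0$. Hence $\operatorname{ad}_{dy}$ is invertible on $\langle dx_1,dx_2\rangle$. This plane contains $[dt,dy]=d(Xy)$, because $X$ vanishes on the $y$-axis. So some $a\in dt+\langle dx_1,dx_2\rangle$ commutes with $dy$, and

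$$(\mu\wedge\nu)(a,dy)=\nu(y)\ne0.$$

By (2.2), $\mu\wedge\nu$ is not exact. This last contradiction proves the theorem. ∎

## 4 Gauge potentials of $R$-flux

The theorem concerns all fluxes at once. For a single $d_\theta$-closed 3-vector $R$, on a Poisson manifold of any dimension, standard Čech arguments give exact criteria.

### 4.1 Two obstructions

The germs of $R$ define a section $o_1(R)\in H^0(M,\mathcal H^3)$. It vanishes exactly when local potentials $\beta_i$ exist. In that case the differences $\beta_j-\beta_i$ define a class $o_2(R)\in H^1(M,\mathcal H^2)$, independent of the choices.

*The data (1.1) exist if and only if $o_1(R)=0$ and $o_2(R)=0$.*

Necessity is clear. For sufficiency, recall that on a paracompact space the presheaf $U\mapsto H^2_\theta(U)$ has the same Čech cohomology as its sheaf $\mathcal H^2$. After a refinement there are thus closed bivectors $b_i$ with $[\beta_j-\beta_i]=[b_j-b_i]$ in $H^2_\theta(U_{ij})$. The potentials $\beta_i-b_i$ then satisfy (1.1).

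Both obstructions occur. On $\mathfrak{su}(2)^*$, the constant flux $\partial_1\wedge\partial_2\wedge\partial_3$ has $o_1\ne0$, by the proof of (2.6).

On $T^4$, take $\theta=\partial_1\wedge\partial_2$ and $R=\partial_1\wedge\partial_3\wedge\partial_4$. The corank is two, so $o_1=0$. Exact bivectors have no $\partial_3\wedge\partial_4$ component. Given (1.1), the components $\beta_i^{34}$ would therefore form a global function $b$ with $\partial_2b=1$. No such function exists, so $o_2\ne0$.

### 4.2 The $U(1)$-gerbe

The possibility of a gerbe version of (1.1) is raised in [1]. We say that $R$ comes from a gerbe if the data can be completed by a $U(1)$-valued Čech cocycle $g_{ijk}$ with

$$\alpha_{ij}+\alpha_{jk}+\alpha_{ki}=\frac1{2\pi i}\,g_{ijk}^{-1}d_\theta g_{ijk}.$$

*This is possible if and only if $[R]=[\rho^*H]$ for a closed 3-form $H$ with integral periods.* It is the degree-three analogue of Vaisman's prequantization condition [5].

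Indeed, every such cocycle admits ordinary connection data $(H,B_i,A_{ij})$, and the forms $H$ that arise are exactly the integral ones [16]. The fields $\alpha_{ij}-\rho^*A_{ij}$ form a Čech cocycle, so they equal $V_j-V_i$ by a partition of unity. The bivectors $\beta_i-\rho^*B_i-d_\theta V_i$ then glue to a global bivector $b$, and $R=\rho^*H+d_\theta b$. Conversely, given this equation, take $\beta_i=\rho^*B_i+b$ and $\alpha_{ij}=\rho^*A_{ij}$.

### 4.3 Fluxes on $b$-symplectic manifolds

On the manifolds singled out by the theorem, both obstructions vanish for every $R$. By (3.1), the construction of [1] therefore realizes the whole of

$$H^3_\theta(M)\cong H^3_{\rm dR}(M)\oplus H^2_{\rm dR}(D).$$

A flux comes from a gerbe exactly when its first component is integral and its second is zero. Thus the part of an $R$-flux that does not come from an $H$-flux is a 2-form class on the degeneracy hypersurface.

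For example, take $\theta=\sin x_1\,\partial_1\wedge\partial_2+\partial_3\wedge\partial_4$ on $T^4$. The flux

$$R=\partial_2\wedge\partial_3\wedge\partial_4=\pm\rho^*\Big(\frac{dx_1}{\sin x_1}\wedge dx_3\wedge dx_4\Big)$$

has residue $\pm dx_3\wedge dx_4$ on each component of $D$. It admits the data (1.1), but no non-zero multiple of it comes from a gerbe.

## 5 Conclusion and Discussion

In even dimension, the question of [1] has a sharp answer. The Poisson Poincaré lemma holds in all positive degrees exactly on symplectic manifolds. It holds in all degrees $\ge2$ exactly on $b$-symplectic manifolds, where convex coverings adapted to the degeneracy hypersurface serve as good coverings. On any Poisson manifold, the fluxes obtainable by gluing are precisely those with $o_1=o_2=0$.

Two questions remain open. In odd dimension we have a classification only in corank at most three, and we expect constant corank one to be the answer in general. In corank at least four our proof uses degrees above three, and we do not know whether degrees two and three alone force the $b$-symplectic condition.

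## Appendix A. Proof of (3.5)

We adapt Nelson's wave-operator proof of the Sternberg theorem [17]. The dilations generated by $E$ preserve $\hat\theta$, so we may take $p\in W\setminus\{0\}$ small.

Realize the adapted coordinates smoothly by Borel's lemma, and put $X=X_h$. Let $I$ be the ideal of $W$. Deleting the monomials in $I^3$ from $\hat X$ and $\hat\theta$ leaves polynomial fields $X'$ and $\theta'$. They have the following properties.

1. The coefficients of $\mathcal L_{X'}\theta'$ lie in $I^2$.
2. $X'$ is tangent to $W$, and the eigenvalues of its linear part on $W$ have positive real parts.
3. At $q\in W$, the derivatives of order at most two of $X-X'$ and $\theta-\theta'$ are $O(|q|^\infty)$.

Cut off $X$ and $X'$ outside a small ball, and call their flows $\phi_s$ and $\phi'_s$. Their derivatives of each order grow at most exponentially in $|s|$. The maps $\Phi_s=\phi_s\circ\phi'_{-s}$ satisfy

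$$\partial_s\Phi_s=\big(d\phi_s\cdot(X-X')\big)\circ\phi'_{-s}.$$

For small $q\in W$ and $s\geq0$, property 2 gives $|\phi'_{-s}(q)|\le Ce^{-\delta s}|q|$ with $\delta>0$. By property 3, the 2-jet of the right-hand side at $q$ is $O(|q|^2e^{-s})$. Hence the 2-jet of $\Phi_s$ at $q$ stays within $O(|q|^2)$ of the identity. As $s\to\infty$, it converges to an invertible jet $\Phi$.

In particular, the orbit

$$\phi_r(\phi'_{-s}p)=\Phi_r(\phi'_{r-s}p),\qquad0\le r\le s,$$

avoids the cut-off region. Since $X$ preserves $\theta$, we have near $p$

$$\Phi_s^*\theta=(\phi'_{-s})^*\theta'+(\phi'_{-s})^*(\theta-\theta').$$

By properties 1 and 2, the first term has the same 1-jet at $p$ as $\theta'$. By property 3, the 1-jet of the second term tends to zero. Thus $\Phi$ identifies the 1-jet of $\hat\theta$ at $p$ with that of $\theta$ at $\Phi(p)$.

Finally, $X(\Phi(p))=DX(0)p+O(|p|^2)\ne0$. Since $X$ is Hamiltonian, $\theta(\Phi(p))\ne0$, and (3.2) applies. ∎

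## Appendix B. Exclusion of compact semisimple subalgebras

Suppose that $\theta(0)=0$, $\mu(0)\ne0$, and $\mathfrak g$ contains a compact semisimple subalgebra $\mathfrak s\ne0$. We show that $\mathcal H^k_0\neq0$ for some $k\ge2$.

By Monnier and Zung [18, Theorem 1.1], there are smooth coordinates, some of which span a copy of $\mathfrak s$ and have linear Hamiltonian vector fields. Let $\tau$ be one of the latter. The closure of the flow of $X_\tau$ is a torus $T$ which preserves $\theta$ and $\tau$. By averaging, the complex $C$ of $T$-invariant germs is a direct summand of the complex of all germs.

We now use the classical Gysin argument. By (2.1), $i_{d\tau}$ anticommutes with $d_\theta$ on $C$. Let $B\subset C$ be its kernel. Averaging $\partial_\tau$ gives an invariant field $V$ with $V\tau=1$, and $i_{d\tau}(V\wedge b)=b$ for $b\in B$. So $i_{d\tau}$ maps $C$ onto $B$, and there is an exact sequence

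$$H^{q+1}(C)\longrightarrow H^q(B)\longrightarrow H^{q+2}(B).$$

Choose $v$ to be $T$-invariant. Then $\mu$ is a cocycle in $B$. It is not exact, because $\mu(0)\ne0$ while all Hamiltonian vector fields vanish at $0$. Hence the largest $q$ with $H^q(B)\ne0$ is at least one. For this $q$ the sequence gives $H^{q+1}(C)\ne0$, and so $\mathcal H_0^{q+1}\ne0$. ∎

## References

[1] T. Asakawa, H. Muraki, S. Sasa and S. Watamura, *Poisson-generalized geometry and R-flux*, arXiv:1408.2649.

[2] T. Asakawa, H. Muraki and S. Watamura, *Topological T-duality via Lie algebroids and Q-flux in Poisson-generalized geometry*, arXiv:1503.05720.

[3] T. Asakawa, H. Muraki and S. Watamura, *Gravity theory on Poisson manifold with R-flux*, arXiv:1508.05706.

[4] T. Bessho, M. A. Heller, N. Ikeda and S. Watamura, *Topological membranes, current algebras and H-flux – R-flux duality based on Courant algebroids*, arXiv:1511.03425.

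[5] I. Vaisman, *Lectures on the Geometry of Poisson Manifolds*, Birkhäuser, 1994.

[6] P. Monnier, *Poisson cohomology in dimension two*, arXiv:math/0005261.

[7] D. Hoekstra and F. Zeiser, *Poisson cohomology of 3D Lie algebras*, arXiv:2211.04122.

[8] H. Bursztyn and H. Lima, *Poisson cohomology of "book" Poisson structures*, arXiv:2603.17277.

[9] M. Lanius, *Poisson cohomology of a class of log symplectic manifolds*, arXiv:1605.03854.

[10] B. Pym and T. Schedler, *Holonomic Poisson manifolds and deformations of elliptic algebras*, arXiv:1707.06035.

[11] V. Guillemin, E. Miranda and A. R. Pires, *Symplectic and Poisson geometry on b-manifolds*, arXiv:1206.2020.

[12] I. Mărcuţ and B. Osorno Torres, *Deformations of log-symplectic structures*, arXiv:1307.3277.

[13] J.-P. Dufour and N. T. Zung, *Poisson Structures and Their Normal Forms*, Birkhäuser, 2005.

[14] O. Brahic and J.-P. Dufour, *Semi-local invariants for non-resonant Poisson structures on $S^1\times\mathbb R^n$*, arXiv:math/0412238.

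[15] J. Carr, *Applications of Centre Manifold Theory*, Springer, 1981.

[16] J.-L. Brylinski, *Loop Spaces, Characteristic Classes and Geometric Quantization*, Birkhäuser, 1993.

[17] E. Nelson, *Topics in Dynamics I: Flows*, Princeton University Press, 1969.

[18] P. Monnier and N. T. Zung, *Levi decomposition for smooth Poisson structures*, J. Differential Geom. 68 (2004) 347, arXiv:math/0209004.
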